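\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Th}{Th}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\Spec}{\mathfrak{Sp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Spectra of transitive models without covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bilinsky and Hayut proved that, if no inner model has a measurable cardinal, then the greatest height of a transitive model of a theory is also the greatest height of a maximal transitive model of some theory. We give a short proof that does not use the covering lemma.
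\end{abstract}
\maketitle

\section{Introduction}
A transitive model can be as large as possible in two senses. Its theory may have no taller transitive model, or the model may have no non-trivial elementary embedding into a transitive model. The first property does not obviously yield the second, since an embedding can move ordinals without increasing the height. Bilinsky and Hayut showed that, in the absence of an inner model with a measurable cardinal, every height attained in the first sense is the top of a spectrum in the second sense, \cite[Theorem 9]{BilinskyHayut}. The purpose of this paper is to simplify the proof of that result, which is Theorem \ref{thm:main} below.

We keep their plan: enrich the model so that a height-preserving embedding would induce a well founded ultrapower of the Dodd--Jensen core model $K$, contrary to the rigidity of $K$. The main difficulty is well foundedness. In \cite{BilinskyHayut}, the model is made to compute cofinalities, cardinalities and Mostowski collapses, and the critical point is shown to be weakly inaccessible. A descending sequence in the ultrapower is then captured by the covering lemma, \cite{DoddJensenCovering}, and refuted using acceptability and a comparison of $K$ with the core model of the target.

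Here we just collapse a Skolem hull containing the descending sequence. The collapsed functions belong to a small family that was coded in advance, and the embedding evaluates them to a descending sequence of ordinals. This removes the covering lemma, the acceptability argument, the core model of the target and the inaccessibility of the critical point. It also frees the model from any closure requirements, as the whole argument concerns a single ternary function on its ordinals.

The hull argument is borrowed from the classical proof that an elementary embedding $L_\alpha\to L_\beta$ with critical point below $|\alpha|$ yields $0^{\#}$, \cite[Chapter 18]{Jech}. Passing from set-sized embeddings to inner models with measurable cardinals is a familiar theme as well, see Donder and Koepke, \cite{DonderKoepke}, and Schanker, \cite{Schanker}.

The proof occupies Section \ref{section:main}. Section \ref{section:erdos} is an independent supplement, in which a hull replaces the generic ultrapower in another theorem of \cite{BilinskyHayut}.

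\section{Definitions}\label{section:definitions}
We follow the conventions of \cite{BilinskyHayut}. A \emph{theory} is a theory in the language $\{\in,A\}$, with $A$ a unary predicate, that contains $V=L[A]$. Its transitive models have the form $\langle L_\gamma[A],\in,A\rangle$, and $\gamma$ is called the \emph{height} of the model. The height may be a successor ordinal.

\begin{definition}
An ordinal belongs to $S$ if, for some theory $T$, it is the greatest height of a transitive model of $T$.
\end{definition}

\begin{definition}
A transitive model $M$ is \emph{maximal} if whenever $N$ is transitive and $j\colon M\to N$ is elementary, $N=M$ and $j$ is the identity.

The class of heights of maximal models of $T$ is denoted by $\Spec_T$. The class of heights of transitive models of $V=L[A]$ that are maximal in every generic extension is denoted by $\Spec^*$.
\end{definition}

We use three standard facts about the Dodd--Jensen core model $K$. Throughout, $\omega_1$, $\kappa^+$ and cardinalities are computed in $V$.
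\begin{itemize}
\item[(K1)] $K$ is an inner model of $\ZFC+\GCH$.
\item[(K2)] There is a $\Sigma_1$-formula $\varphi$ such that $K=\{x\mid\varphi(x,\omega_1)\}$.
\item[(K3)] If an elementary embedding of $K$ into a transitive class moves an ordinal, then some inner model has a measurable cardinal.
\end{itemize}
For (K1) and the rigidity theorem (K3), on which the original proof also relies, see \cite{DoddJensen, DoddJensenCovering, Dodd}. Fact (K2) holds because $K$ is the union of $L$ and the lower parts of the iterable premice, \cite[pp.~238--241]{DonderKoepke}, and iterability is absolute to transitive models of a finite fragment of $\ZFC$ that contain $\omega_1$, \cite[Theorem 2.7]{Koepke}. See also \cite[Section 3]{BenNeriaLucke}.

\section{From $S$ to $\Spec$}\label{section:main}
\begin{theorem}[Bilinsky--Hayut]\label{thm:main}
Suppose that no inner model has a measurable cardinal. Then for every $\gamma\in S$ there is a theory $T'$ such that $\gamma=\max\Spec_{T'}$.
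\end{theorem}
\begin{proof}
A finite transitive model is rigid and is the only transitive model of its complete theory, so we may assume that $\gamma$ is infinite. The first two lemmas produce a structure on $\gamma$ whose ordinals cannot be moved without increasing the height. The third is routine coding.

\begin{lemma}\label{lemma:hull}
Let $\kappa$ be an uncountable cardinal and let $U$ be a non-principal ultrafilter on the Boolean algebra $\mathcal P(\kappa)\cap K$. Then there are functions $f_n\colon\kappa\to\kappa^+$, each in $K$, such that
\[\{\xi<\kappa\mid f_{n+1}(\xi)<f_n(\xi)\}\in U\quad\text{for all }n<\omega.\]
\end{lemma}
\begin{proof}
Form $\Ult(K,U)$ using the functions in $K$. The ultrapower map is elementary, and its range omits the ordinal represented by the identity function. By (K3), the ultrapower is ill founded. Taking ranks, we get functions $g_n\colon\kappa\to\Ord$, each in $K$, that decrease modulo $U$.

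Let $\theta$ be a large regular cardinal, so that $H(\theta)\models\varphi(g_n,\omega_1)$ for all $n$. Take $X\prec H(\theta)$ of cardinality $\kappa$ that contains every $g_n$ and every ordinal $\leq\kappa$. Let $\pi$ be the transitive collapse of $X$, and put $f_n=\pi(g_n)$. Since $\pi(\omega_1)=\omega_1$ and $\varphi$ is upwards absolute, $f_n\in K$. For $\xi<\kappa$ we have $f_n(\xi)=\pi(g_n(\xi))<\kappa^+$. As $\pi$ preserves order, the $f_n$ decrease modulo $U$.
\end{proof}

\begin{lemma}\label{lemma:rigid}
There is $F\colon\gamma^3\to\gamma$ such that every elementary embedding of the form $j\colon\langle\gamma,<,F\rangle\to\langle\gamma,<,F'\rangle$ is the identity.
\end{lemma}
\begin{proof}
To each ordinal $\kappa$ with $\omega<\kappa<\gamma$ we assign a family $\mathcal F_\kappa$ of at most $|\gamma|$ functions from $\kappa$ to $\gamma$.
\begin{enumerate}
\item If $\kappa$ is not a cardinal, $\mathcal F_\kappa$ consists of one bijection $f\colon\kappa\to|\kappa|$.
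\item If $\kappa=|\gamma|$, fix a bijection $e\colon\gamma\to\kappa$, and let $\mathcal F_\kappa$ consist of the usual canonical functions $f_\alpha\colon\kappa\to\kappa$, for $\alpha<\gamma$, given by
\[f_\alpha(\xi)=\otp\{\beta<\alpha\mid e(\beta)<\xi\}.\]
\item If $\kappa$ is a cardinal below $|\gamma|$, $\mathcal F_\kappa$ consists of all functions from $\kappa$ to $\kappa^+$ that lie in $K$. By (K1) and the regularity of $\kappa^+$, there are only $\kappa^+\leq|\gamma|$ of them.
\end{enumerate}
Choose $F$ so that each $f\in\mathcal F_\kappa$ has an index $\nu<\gamma$ with $f(\xi)=F(\kappa,\nu,\xi)$ for all $\xi<\kappa$.

Suppose that $j$ has a critical point $\kappa$. The ordinals $\leq\omega$ are definable, so $\omega<\kappa<j(\kappa)<\gamma$. For $f\in\mathcal F_\kappa$ with index $\nu$, write $j(f)$ for the function $\xi\mapsto F'(j(\kappa),j(\nu),\xi)$ on $j(\kappa)$. In each case, evaluating at $\kappa$ gives a contradiction.

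In case (1), $j(f)$ is an injection of $j(\kappa)$ into $|\kappa|$ that extends the bijection $f$. This leaves no value for $j(f)(\kappa)$.

In case (2), if $\beta<\alpha<\gamma$ then $f_\beta(\xi)<f_\alpha(\xi)<\kappa$ whenever $e(\beta)<\xi<\kappa$. Since $j$ fixes $e(\beta)$, we get $j(f_\beta)(\kappa)<j(f_\alpha)(\kappa)<j(\kappa)$. So there is an increasing map from $\gamma$ into the smaller ordinal $j(\kappa)$.

In case (3), $\mathcal F_\kappa$ contains the characteristic function $\chi_Y$ of each $Y\in\mathcal P(\kappa)\cap K$. By elementarity,
\[U=\{Y\in\mathcal P(\kappa)\cap K\mid j(\chi_Y)(\kappa)=1\}\]
is a non-principal ultrafilter. Let $f_n\in\mathcal F_\kappa$ be given by Lemma \ref{lemma:hull}. Since $\{\xi\mid f_{n+1}(\xi)<f_n(\xi)\}\in U$, elementarity gives $j(f_{n+1})(\kappa)<j(f_n)(\kappa)$ for every $n$, which is impossible.
\end{proof}

\begin{lemma}\label{lemma:coding}
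Let $\mathfrak A=\langle\gamma,<,\dots\rangle$ be a structure in a finite language. There is a model $M=\langle L_\gamma[B],\in,B\rangle$ such that:
\begin{itemize}
\item $\mathfrak A$ is definable in $M$ without parameters, and
\item if $N$ is transitive of height $\gamma$ and $j\colon M\to N$ is elementary and fixes all ordinals, then $N=M$ and $j$ is the identity.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\gamma=\delta+n$ with $\delta$ limit and $n<\omega$. Define a bijection $c\colon\gamma\to\delta$ by $c(\delta+i)=i$ for $i<n$, and $c(\alpha)=n+\alpha$ for $\alpha<\delta$. It is definable in $\langle\gamma,<\rangle$ without parameters. List the relations of $\mathfrak A$ and the graphs of its functions as $R_1,\dots,R_k$, and let
\[B=\{\langle i,\langle c(\alpha_1),\dots,c(\alpha_m)\rangle\rangle\mid 1\leq i\leq k,\ R_i(\alpha_1,\dots,\alpha_m)\}\subseteq L_\delta.\]
This gives the first item.

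Let $j$ and $N$ be as in the second item. By elementarity, the predicate of $N$ also consists of tuples of ordinals below $\delta$. As $j$ fixes such tuples, that predicate is $B$, and so $N=M$. Every level $L_\beta[B]$, $\beta<\gamma$, is definable in $M$ from $\beta$: the levels from $\delta$ on are obtained from the universe by applying $\bigcup$ finitely many times, and the lower ones have their usual definition over $L_\delta[B]$. Hence $j(L_\beta[B])=L_\beta[B]$. If $j$ fixes $L_\beta[B]$ pointwise and $x\in L_{\beta+1}[B]$, then $x$ and $j(x)$ are subsets of $L_\beta[B]$ with the same elements. By induction, $j$ is the identity.
\end{proof}

We can now finish the proof. Let $T$ witness $\gamma\in S$, and let $P$ be a transitive model of $T$ of height $\gamma$. Since $P$ has the form $L_\gamma[A]$, it has cardinality $|\gamma|$ and its elements have rank below $\gamma$. Copy $P$ to $\gamma$ by an isomorphism $b\colon\langle\gamma,E,D\rangle\to P$, and put $r(\alpha)=\rank b(\alpha)$ and $s(\alpha)=b^{-1}(\alpha)$ for $\alpha<\gamma$. With $F$ as in Lemma \ref{lemma:rigid}, apply Lemma \ref{lemma:coding} to
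\[\mathfrak A=\langle\gamma,<,F,E,D,r,s\rangle.\]
Let $M$ be the resulting model, and let $T'=\Th(M)$.

In a transitive model $N\models T'$ of height $\gamma'$, the definition of $\mathfrak A$ yields a structure $\langle\gamma',<,F',E',D',r',s'\rangle\equiv\mathfrak A$. The relation $E'$ is extensional, and $r'$ shows that it is well founded. So $\langle\gamma',E',D'\rangle$ is isomorphic to a transitive model of $T$, and $s'$ shows that the height of this model is at least $\gamma'$. Therefore $\gamma'\leq\gamma$.

It remains to see that $M$ is maximal. If $j\colon M\to N$ is elementary and $N$ is transitive, then the height of $N$ is at least $\gamma$, and hence exactly $\gamma$. By Lemma \ref{lemma:rigid}, $j$ fixes all ordinals. By Lemma \ref{lemma:coding}, $N=M$ and $j$ is the identity. Thus $\gamma=\max\Spec_{T'}$.
\end{proof}

\begin{remark}
The hypothesis on inner models is used only in Lemma \ref{lemma:hull}. We do not settle whether it can be dropped, \cite[Question 13]{BilinskyHayut}.
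\end{remark}

\section{Erd\H{o}s cardinals}\label{section:erdos}
The next result is \cite[Theorem 31]{BilinskyHayut}. It is proved there by forcing with stationary sets and computing the well founded part of a generic ultrapower. One can instead collapse a hull and apply absoluteness, as is customary for virtual large cardinals, \cite{GitmanSchindler}.

We need Silver's theorem that if $\delta$ is a limit ordinal and $\kappa\to(\delta)^{<\omega}_2$, then every structure in a countable language whose domain includes $\kappa$ has a set of indiscernibles $I\subseteq\kappa$ of order type $\delta$, \cite[Section 9]{Kanamori}.

\begin{theorem}[Bilinsky--Hayut]
If $\alpha\geq\omega_1$ and $\kappa\to(\alpha)^{<\omega}_2$ for some cardinal $\kappa$, then $\alpha\notin\Spec^*$.
\end{theorem}
\begin{proof}
Let $M=\langle L_\alpha[A],\in,A\rangle$, and write $\alpha=\delta+n$ with $\delta$ limit and $n<\omega$. For a large regular $\theta$, expand $\langle H(\theta),\in\rangle$ by constants for $M$ and $\kappa$ and by Skolem functions. Let $X$ be the hull of a set of indiscernibles $I\subseteq\kappa$ of order type $\delta$. By indiscernibility, each term takes at most one value in $\mathcal P(\omega)$ on increasing tuples from $I$. So $X\cap\mathcal P(\omega)$ is countable, and hence so is $X\cap\omega_1$.

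Let $\pi\colon X\to H$ be the transitive collapse, $\bar M=\pi(M)$ and $\eta=\pi(\kappa+\omega)$. Then $\eta>\alpha$, and $\pi^{-1}$ restricts to an elementary embedding $\bar M\to M$ whose range omits a countable ordinal. Consider the following statement.
\begin{quote}
$\Phi(\bar M,\eta)$: there are a countable structure $N$, a non-surjective elementary embedding $\bar M\to N$, and a map $r\colon N\to\eta$ such that $r(x)<r(y)$ whenever $N\models x\in y$.
\end{quote}
Let $G\subseteq\Col(\omega,\eta)$ be $V$-generic. In $V[G]$ the statement holds, with $N=M$. Both $\bar M$ and $\eta$ are countable in $H[G]$, and the statement is $\Sigma^1_1$ in reals coding them. By Mostowski's absoluteness theorem, it holds in the transitive $\ZFC^-$-model $H[G]$, so some condition forces it over $H$.

By elementarity, a condition in $\Col(\omega,\kappa+\omega)$ forces $\Phi(M,\kappa+\omega)$ over $H(\theta)$, and therefore over $V$. In the resulting extension the witness $N$ is well founded, and its transitive collapse shows that $M$ is not maximal.
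\end{proof}

\end{document}
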